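\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\oC}{{\mathbb{C}}}
\newcommand{\oN}{{\mathbb{N}}}
\newcommand{\oR}{{\mathbb{R}}}
\newcommand{\GG}{{\cal G}}
\newcommand{\II}{{\cal I}}
\newcommand{\JJ}{{\cal J}}
\newcommand{\QQ}{{\cal Q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcounter{stmt}
\newenvironment{proposition}
 {\par\addvspace{4mm}\refstepcounter{stmt}\noindent{\bf Proposition \thestmt.}\ \itshape}
 {\par}
\newcommand{\pf}{\par\vspace{3mm}\noindent{\bf Proof.}\ }
\newcommand{\bx}{\hspace*{\fill}\rule{4pt}{8pt}\par\addvspace{4mm}}
\begin{document}

\begin{center}
{\large\bf AN ELEMENTARY PROOF OF THE RANK GROWTH CHARACTERIZATION
OF EDGE-COLORING MODELS

}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small{\bf Abstract.}
We give a short, self-contained proof of Schrijver's theorem that the
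partition functions of complex edge-coloring models can be recognized by the
ranks of their connection matrices.
The model is built by adding one color at a time.
No representation theory or invariant theory is needed.

}

\section{Introduction}

Graphs in this paper are finite and are taken up to isomorphism.
Loops and parallel edges are allowed, and so are copies of the
{\em vertexless loop} $\bigcirc$, which counts as an edge.
We write $\GG$ for the set of graphs, $\oN:=\{0,1,2,\ldots\}$, and
$[n]:=\{1,\ldots,n\}$, and we take $0^0=1$.

An {\em edge-coloring model} over $\oC$ with $n\in\oN$ colors is a function
$y:\oN^n\to\oC$.
Its {\em partition function} $p_y$ assigns to a graph $G=(V,E)$ the number
\begin{align*}
p_y(G):=\sum_{\kappa:E\to[n]}\ \prod_{v\in V}y_{\kappa(\delta(v))},
\end{align*}
where the $i$th entry of the vector $\kappa(\delta(v))\in\oN^n$ counts the
edges of color $i$ at $v$, a loop being counted twice.
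In particular, $p_y(\bigcirc)=n$.
Such models go back to de la Harpe and Jones [3].

A {\em $k$-fragment} is a graph in which $k$ distinct vertices of degree 1
carry the labels $1,\ldots,k$.
To {\em join} two vertices of degree 1 means to identify them and to erase the
resulting vertex, so that their edges merge into one edge.
(Joining the two ends of a single edge gives $\bigcirc$.)
For $k$-fragments $G$ and $H$, we get a graph $G\cdot H$ by taking their
disjoint union and joining the two vertices labeled $i$, for each $i\in[k]$.
The {\em connection matrix} $C_{f,k}$ of a function $f:\GG\to\oC$ has its rows
and columns indexed by the $k$-fragments, and has entry $f(G\cdot H)$ in
position $(G,H)$.

Our aim is a simpler proof of the following result of Schrijver [7].

\medskip
\noindent
{\bf Theorem.} {\it
For any $f:\GG\to\oC$, there is an edge-coloring model $y$ over $\oC$ with
$f=p_y$ if and only if
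\begin{align}\label{cond}
f(\emptyset)=1,\quad f(\bigcirc)\in\oR,\quad\text{and}\quad
\rank(C_{f,k})\leq f(\bigcirc)^k\text{ for all }k\in\oN.
\end{align}
}

This is a complex counterpart of the theorem of Szegedy [8], in which real
models are recognized by positive semidefiniteness of the $C_{f,k}$.
We know of two earlier proofs.
The one in [7] uses characters of the symmetric group, Schur--Weyl duality, and
the hook formula, together with the semisimplicity of certain algebras of
fragments.
It then obtains the model from a theorem of Draisma, Gijswijt, Lov\'asz, Regts,
and Schrijver [2], which in turn rests on the Nullstellensatz and on both
Fundamental Theorems of invariant theory for the orthogonal group.
Recently, Whistler [9] proved a more general characterization, conjectured by
Regts and Sevenster [6], and derived the theorem from it.
His proof combines the semisimplicity argument of [7] with Deligne's
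theorem [1] on tensor categories.

Of these tools we keep only the Nullstellensatz, in a form that takes a few
lines to prove.
We try to extend $f$ to graphs with pendant `pins' of $n$ colors, which are to
behave like $n$ orthonormal vectors.
By the rank condition, this is possible only if $n\leq f(\bigcirc)$.
For the largest possible $n$, a sum over perfect matchings shows that any edge
can be replaced by two equally colored pins, summed over the colors, since
otherwise there would be room for one more color.
Doing this for all edges exhibits $f$ as a partition function.

Several ideas are borrowed.
The plan of splitting off one dimension at a time over a commutative algebra,
until nothing is left, comes from Deligne's proof in [1] (see also Ostrik
[5, Sections 3.1 and 3.2]).
Our sum over matchings imitates the Isserlis--Wick formula for Gaussian
moments [4].
Bounding $\rank(C_{f,k})$ from below by means of fragments that represent
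permutations is taken from [7], and finding the model by the Nullstellensatz is
taken from [2].
What we add is a way to carry out Deligne's plan directly on graphs, with one
explicit linear function in place of the categorical machinery, and one trace
inequality in place of the representation theory.
No result from these papers is used below.

\section{Some results on matrices and algebras}

We need two facts that do not involve graphs.
For $m,n\geq 1$, let $A_{m,n}$ be the $0,1$ matrix with a row for each
permutation $\pi\in S_m$ and a column for each pair $(\varphi,\psi)$ of
functions $[m]\to[n]$, whose entry is 1 precisely when $\varphi=\psi\circ\pi$.
The first fact is a form of the lower bound in [7, Proposition 3], with a
direct proof.

\begin{proposition}\label{rank}
$\rank(A_{m,n})\geq n^{2m}/(m+1)^{n^2}$.
\end{proposition}

\pf
Let $R:=A_{m,n}A_{m,n}^{\sf T}$, and let $o(\pi)$ be the number of cycles of
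$\pi$, including fixed points.
The entry $R_{\rho,\sigma}$ counts the $\psi$ with
$\psi\circ\rho=\psi\circ\sigma$, so it equals $n^{o(\rho\sigma^{-1})}$.
Hence
\begin{align*}
\tr(R)=m!\,n^m
\quad\text{and}\quad
\tr(R^2)=m!\sum_{\pi\in S_m}(n^2)^{o(\pi)}\leq m!^2(m+1)^{n^2}.
\end{align*}
The inequality holds because, by the orbit-counting lemma,
$m!^{-1}\sum_{\pi}(n^2)^{o(\pi)}$ is the number of orbits of $S_m$ on the
functions $[m]\to[n^2]$, and an orbit is determined by how often each of the
$n^2$ values is taken.
As $R$ is real and symmetric, the Cauchy--Schwarz inequality applied to its
nonzero eigenvalues gives
$\rank(A_{m,n})\geq\rank(R)\geq\tr(R)^2/\tr(R^2)$.
\bx

The second fact is the well-known countable version of the Nullstellensatz.

\begin{proposition}\label{null}
Let $\QQ$ be a commutative $\oC$-algebra with unit, of countable dimension, and
let $\JJ\neq\QQ$ be an ideal.
Then some algebra homomorphism $g:\QQ\to\oC$ with $g(1)=1$ vanishes on $\JJ$.
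\end{proposition}

\pf
The quotient of $\QQ$ by a maximal ideal containing $\JJ$ is a field
$K\supseteq\oC$ of countable dimension.
Any $x\in K\setminus\oC$ would be transcendental over $\oC$, and then the
uncountably many elements $(x-c)^{-1}$, for $c\in\oC$, would be linearly
independent.
So $K=\oC$, and we can take for $g$ the quotient map.
\bx

\section{Proof of the theorem}

To see necessity, let $y$ have $n$ colors.
For a $k$-fragment $G$ and $\varphi:[k]\to[n]$, define $p_y^{\varphi}(G)$ like
$p_y(G)$, but summing only over the colorings in which the edge at label $i$
has color $\varphi(i)$ for each $i$, and multiplying only over the unlabeled
vertices.
Then $p_y(G\cdot H)=\sum_{\varphi}p_y^{\varphi}(G)p_y^{\varphi}(H)$.
So $\rank(C_{p_y,k})\leq n^k=p_y(\bigcirc)^k$, and clearly $p_y(\emptyset)=1$.

To see sufficiency, assume \eqref{cond} and put $d:=f(\bigcirc)$.
The case $k=1$ gives $d\geq 0$.
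Let $\II_k$ be the space of linear dependencies among the rows of $C_{f,k}$.
In other words, extending $f$ and the product $\cdot$ linearly, $\II_k$
consists of the formal linear combinations $\gamma$ of $k$-fragments such that
$f(\gamma\cdot H)=0$ for every $k$-fragment $H$.
Since $C_{f,0}$ has rank at most 1 and $f(\emptyset)=1$, its row $G$ is $f(G)$
times its row $\emptyset$.
That is,
\begin{align}\label{mult}
G-f(G)\emptyset\in\II_0\quad\text{for each }G\in\GG.
\end{align}

An {\em $n$-pinned} graph or fragment is one in which some (possibly none) of
the unlabeled vertices of degree 1 are designated as {\em pins}, each pin
having a color from $[n]$.
Isomorphisms have to preserve pins and their colors.
Let $B_{i,j}$ be the single edge whose ends are pins of colors $i$ and $j$.
The formal linear combinations of $n$-pinned graphs form a commutative
$\oC$-algebra $\QQ_n$ of countable dimension, in which the product $GH$ is the
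disjoint union and the unit is $\emptyset$.
Let $\JJ_n\subseteq\QQ_n$ be the linear span of the following elements:
\begin{align}
&\gamma\cdot H
&&\text{($k\in\oN$, $\gamma\in\II_k$, $H$ an $n$-pinned $k$-fragment),}
\label{rel1}\\
&B_{i,j}G-\delta_{i,j}G
&&\text{($i,j\in[n]$, $G$ an $n$-pinned graph).}
\label{rel2}
\end{align}
Note that the fragments in $\gamma$ have no pins.
Both families are closed under disjoint union with an $n$-pinned graph, so
$\JJ_n$ is an ideal.

Call $n$ {\em feasible} if $\JJ_n\neq\QQ_n$.
The number 0 is feasible, as $f$ vanishes on $\JJ_0$ but not on $\emptyset$.
For each feasible $n$, Proposition \ref{null} gives a homomorphism
$g:\QQ_n\to\oC$ with $g(\emptyset)=1$ that vanishes on $\JJ_n$.
By \eqref{mult}, \eqref{rel1}, and \eqref{rel2}, it satisfies
\begin{align}\label{g}
g(G)=f(G)\text{ for }G\in\GG,
\quad\text{and}\quad
g(B_{i,j})=\delta_{i,j}\text{ for }i,j\in[n].
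\end{align}

\begin{proposition}\label{bound}
If $n$ is feasible, then $n\leq d$.
\end{proposition}

\pf
As $d\geq 0$, we may assume $n\geq 1$.
Take $g$ as above, and let $m\geq 1$.
For $\pi\in S_m$, let $P_{\pi}$ be the $2m$-fragment made of $m$ disjoint
edges, the $i$th of which has its ends labeled $i$ and $m+\pi(i)$.
For $\varphi,\psi:[m]\to[n]$, let $H_{\varphi,\psi}$ be made of $2m$ disjoint
edges, connecting label $i$ to a pin of color $\varphi(i)$ and label $m+i$ to a
pin of color $\psi(i)$, for $i\in[m]$.
Then
\begin{align*}
g(P_{\pi}\cdot H_{\varphi,\psi})
=\prod_{i=1}^m g(B_{\varphi(i),\psi(\pi(i))})
=(A_{m,n})_{\pi,(\varphi,\psi)}.
\end{align*}
Since $g$ vanishes on the elements \eqref{rel1}, every linear dependency among
the rows $P_{\pi}$ of $C_{f,2m}$ also holds among the rows of $A_{m,n}$.
So, by Proposition \ref{rank},
\begin{align*}
n^{2m}/(m+1)^{n^2}\leq\rank(A_{m,n})\leq\rank(C_{f,2m})\leq d^{2m}.
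\end{align*}
Now take $2m$th roots and let $m\to\infty$.
\bx

From here on, $n$ is the {\em largest} feasible number, and $g:\QQ_n\to\oC$ is
a fixed homomorphism as above.
We will exploit that $n+1$ is not feasible.

Consider an $(n+1)$-pinned graph or fragment $G$, and call its pins of color
$n+1$ {\em new}.
To {\em link} two new pins $u$ and $v$ means to replace $G$ by
\begin{align*}
G_0-G_1-\cdots-G_n,
\end{align*}
where $G_0$ arises by joining $u$ and $v$, and $G_i$ (for $i\in[n]$) by giving
both $u$ and $v$ the color $i$.
The other new pins are still present in every term, so we can go on to link
further pairs, term by term.
The order in which disjoint pairs are linked does not matter.
For a perfect matching $M$ on the set of new pins (that is, a partition of this
set into pairs), let $G_M$ be the result of linking all pairs in $M$.
It is a linear combination of $n$-pinned graphs or fragments.
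For any $(n+1)$-pinned graph $G$, define
\begin{align*}
w(G):=\sum_M g(G_M),
\end{align*}
where $M$ runs over all these perfect matchings.
Thus $w(G)=g(G)$ if there are no new pins, and $w(G)=0$ if their number is odd.

\begin{proposition}\label{wick}
Let $G$ be an $(n+1)$-pinned graph with $t$ new pins. Then
\begin{align}
w(B_{i,j}G)&=\delta_{i,j}\,w(G)
\quad\text{for $i\in[n]$ and $j\in[n+1]$,}\label{w1}\\
w(B_{n+1,n+1}G)&=(d-n+t)\,w(G).\label{w2}
\end{align}
\end{proposition}

\pf
For $j\leq n$, \eqref{w1} follows from $g(B_{i,j})=\delta_{i,j}$.
For $j=n+1$, we show that each perfect matching contributes 0.
Let $u$ be the new pin of $B_{i,n+1}$, let $v$ be its partner, and link all
other pairs first.
Each resulting term has the form $B_{i,n+1}K$, where $v$ is the only new pin of
$K$.
Write $K^l$ for $K$ with $v$ recolored $l$.
Linking $u$ and $v$ then gives $K^i-\sum_{l=1}^nB_{i,l}K^l$, on which $g$
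vanishes by \eqref{g}.

To prove \eqref{w2}, let $u$ and $u'$ be the pins of $B_{n+1,n+1}$.
Linking $u$ and $u'$ turns this edge into $\bigcirc-\sum_{i=1}^nB_{i,i}$, where
$g$ has value $d-n$.
So the matchings containing $\{u,u'\}$ together contribute $(d-n)w(G)$.

Any other matching $M$ contains pairs $\{u,v\}$ and $\{u',v'\}$, with $v$ and
$v'$ in $G$.
Replacing these two pairs by $\{v,v'\}$ gives a perfect matching $N$ on the new
pins of $G$.
Link $u'$ and $v'$ first.
The term in which they are joined is a copy of $G$, with $u$ in the place of
$v'$, so it contributes $g(G_N)$.
Each of the other $n$ terms has a component $B_{i,n+1}$ with $i\in[n]$, so it
contributes 0 by the first paragraph.
Finally, each $N$ arises from exactly $t$ matchings $M$, one for each choice of
$v$.
So these matchings together contribute $t\,w(G)$.
\bx

For an edge $e$ of an $n$-pinned graph $G$ and a color $i$, let $G^{e,i}$ arise
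by cutting $e$ in the middle and placing a pin of color $i$ at each of the two
loose ends.
(If $e$ is a vertexless loop, it becomes $B_{i,i}$.)

\begin{proposition}\label{cut}
$g(G)=\sum_{i=1}^n g(G^{e,i})$ for each $n$-pinned graph $G$ and each edge $e$
of $G$.
\end{proposition}

\pf
By Proposition \ref{bound}, $d-n+t>0$ for all $t\geq 1$.
So we can define $c_0:=d-n$, $c_1:=c_2:=1$, and $c_{t+2}:=c_t/(d-n+t)$ for
$t\geq 1$.
Then
\begin{align}\label{c}
(d-n+t)\,c_{t+2}=c_t\quad\text{for all }t\geq 0.
\end{align}
Let $h:\QQ_{n+1}\to\oC$ be the linear function with $h(F):=c_t\,w(F)$ for each
$(n+1)$-pinned graph $F$ with $t$ new pins.
(Informally, $h$ is $d-n$ times an average over the unit vectors orthogonal to
the first $n$ colors. The factor $d-n$ lets us include the case $d=n$.)

We check that $h$ vanishes on $\JJ_{n+1}$.
If $\gamma\in\II_k$ and $H$ is an $(n+1)$-pinned $k$-fragment with $t$ new
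pins, then all pins of $\gamma\cdot H$ come from $H$, and hence
\begin{align*}
h(\gamma\cdot H)=c_t\sum_M g(\gamma\cdot H_M)=0,
\end{align*}
as each $\gamma\cdot H_M$ lies in $\JJ_n$.
Moreover, $h(B_{i,j}F)=\delta_{i,j}h(F)$ for all $i,j\in[n+1]$.
This follows from \eqref{w2} and \eqref{c} if $i=j=n+1$, and from \eqref{w1}
and $B_{i,j}=B_{j,i}$ otherwise.

Since $n+1$ is not feasible, $\JJ_{n+1}=\QQ_{n+1}$, and so $h=0$.
The graph $G^{e,n+1}$ has exactly two new pins, and joining them restores $G$.
As $c_2=1$, we get
\begin{align*}
0=h(G^{e,n+1})=g(G)-\sum_{i=1}^n g(G^{e,i}).
\end{align*}
This is the required identity.
\bx

It remains to read off the model.
For $\alpha\in\oN^n$, let $T_{\alpha}$ be the star whose center is not a pin
and whose other vertices are pins, $\alpha_i$ of them having color $i$, for
each $i\in[n]$.
Put $y_{\alpha}:=g(T_{\alpha})$.

Let $G=(V,E)$ be any graph, and apply Proposition \ref{cut} once to each edge
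in $E$.
This writes $g(G)$ as a sum over all $\kappa:E\to[n]$.
The pinned graph belonging to $\kappa$ is the disjoint union of the stars
$T_{\kappa(\delta(v))}$, for $v\in V$, and of one edge
$B_{\kappa(e),\kappa(e)}$ for each vertexless loop $e$.
Since $g$ is a homomorphism, \eqref{g} gives
\begin{align*}
f(G)=g(G)=\sum_{\kappa:E\to[n]}\ \prod_{v\in V}y_{\kappa(\delta(v))}=p_y(G).
\end{align*}
So $f=p_y$, and the theorem is proved.

\section*{References}
{\small
\begin{itemize}
\item[{[1]}] P. Deligne,
Cat\'egories tensorielles,
{\em Moscow Mathematical Journal} 2 (2002) 227--248.

\item[{[2]}] J. Draisma, D. Gijswijt, L. Lov\'asz, G. Regts, A. Schrijver,
Characterizing partition functions of the vertex model,
{\em Journal of Algebra} 350 (2012) 197--206.

\item[{[3]}] P. de la Harpe, V.F.R. Jones,
Graph invariants related to statistical mechanical models:
examples and problems,
{\em Journal of Combinatorial Theory, Series B} 57 (1993) 207--227.

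\item[{[4]}] L. Isserlis,
On a formula for the product-moment coefficient of any order of a normal
frequency distribution in any number of variables,
{\em Biometrika} 12 (1918) 134--139.

\item[{[5]}] V. Ostrik,
Tensor categories (after P. Deligne),
arXiv:math/0401347, 2004.

\item[{[6]}] G. Regts, B. Sevenster,
Mixed partition functions and exponentially bounded edge-connection rank,
arXiv:1807.04494, 2018.

\item[{[7]}] A. Schrijver,
Characterizing partition functions of the edge-coloring model by rank growth,
{\em Journal of Combinatorial Theory, Series A} 136 (2015) 164--173.

\item[{[8]}] B. Szegedy,
Edge coloring models and reflection positivity,
{\em Journal of the American Mathematical Society} 20 (2007) 969--988.

\item[{[9]}] W. Whistler,
Mixed partition functions are exactly the graph parameters of exponentially
bounded edge-connection rank,
arXiv:2607.27198, 2026.
\end{itemize}
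}

\end{document}
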